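# Algebraic Incommensurate Correlations of the ANNNI Model in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The floating incommensurate (IC) order of the two-dimensional axial next-nearest-neighbor Ising (ANNNI) model has so far been inferred from finite lattices and from approximations. We give a proof of algebraic IC correlations for the full model, dislocations included, at low temperature $T$ near the multiphase point $\kappa=1/2$. In every translation-invariant Gibbs state, the axial spin correlation follows $A\,r^{-\eta}\cos(qr)$ out to distances $r=e^{J/3T}$. The wave number $q$ and exponent $\eta$ take the values predicted by Villain and Bak, and we find $A$ in closed form. We also prove a power-law lower bound on the chain magnetization and show that the correlation length along the chains is at least of order $e^{3J/T}$. Antiphase order is shown to persist up to the asymptotically sharp line $\kappa-1/2\simeq(T/J)e^{-2J/T}$. The power law at all distances and the Kosterlitz-Thouless singularity remain unproved.

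## I. INTRODUCTION

Competing interactions can produce a modulation whose period is unrelated to the lattice. The ANNNI model is the standard example [1]. On the square lattice its Hamiltonian is

$$
\mathcal H=-J\sum_{x,y}\left(S_{x,y}S_{x+1,y}+S_{x,y}S_{x,y+1}-\kappa S_{x,y}S_{x,y+2}\right),\tag{1}
$$

with $S_{x,y}=\pm1$ and $J>0$. The ground state is ferromagnetic for $\kappa<1/2$. For $\kappa>1/2$ it is the antiphase $\langle2\rangle$, with the pattern $++--$ along $y$.

Selke and Fisher [2] found evidence for a floating IC phase above the antiphase. Villain and Bak (VB) [3] approximated the domain walls by unbroken lines, mapped these to free fermions, and obtained $q$ and $\eta$. They then assessed dislocations with the Kosterlitz-Thouless (KT) criterion [4].

Later simulations disagreed. Equilibrium runs [5] found an IC phase between temperatures $T_{c2}$ and $T_{c1}$, while relaxation studies [6,7] found none. Shirakura, Matsubara, and Suzuki (SMS) [8] reconciled the two methods. From lattices of up to $512\times512$ sites at $\kappa=0.6$, they inferred a KT transition at $T_{c1}\approx1.16J$, below which correlations have the form $r^{-\eta}\cos(qy)$.

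The discussion has continued. Hu and Charbonneau [9] obtained $T_{c1}=1.04(1)J$ from transfer matrices, and their preprint favors a jump of $q$ at $T_{c2}$. Keiser and Machta [10] found strong evidence for the IC phase, could not locate $T_{c1}$, and noted that the existence of the phase is unproved. Contour methods have established commensurate phases in three dimensions [11], but we know of no rigorous result on IC correlations of the model (1).

Does the infinite system really show the VB power law, and over what distance? The difficulty is that at every $T>0$ dislocations occur with positive density. They change the number of walls, and with it the length of the lattice on which the VB fermions live.

In this paper we control the dislocations by operator inequalities and obtain the power law, with an error bound, over distances exponentially large in $J/T$. Our constants are not explicit, so we make no claim at $\kappa=0.6$. Section II introduces the quantities and tools. Section III treats the axial correlation. Section IV treats the chain direction and the antiphase, and Section V concludes.

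## II. METHODS AND QUANTITIES

A *row* $\sigma_x$ is the set of spins at fixed $x$. There is a *flip* at $(x,y)$ if $S_{x,y}\ne S_{x+1,y}$. Within a row, $n_y=(1-S_yS_{y+1})/2$ marks a *wall*, and $d_y=n_{y-1}n_y$ marks a *singlet*, that is, a domain of width one.

Let $F$, $N$, and $D$ count flips, walls, and singlets. Relative to the ferromagnetic state, the Boltzmann weight is

$$
\gamma^F e^{-\gamma uN-gD},\qquad
\gamma=e^{-2J/T},\quad u=\frac{2J(1-2\kappa)}{T\gamma},\quad g=\frac{4\kappa J}{T}.\tag{2}
$$

Note that $e^{-g}=\gamma e^{\gamma u}$. For $-4\le u\le2$, define $k\in[0,\pi]$ and $e_0$ by

$$
u=2\cos k+e_0,\qquad e_0=\frac2\pi(k\cos k-\sin k).\tag{3}
$$

The solution is unique because $du/dk=-(2/\pi)(\pi+k)\sin k$. For $u<-4$ put $k=\pi$ and $e_0=u/2$. For $u>2$ put $k=e_0=0$. The VB wall density, wave number, and exponent are

$$
\rho=\frac{de_0}{du}=\frac{k}{\pi+k},\qquad q=\pi\rho,\qquad \eta=\frac{(1-\rho)^2}{2}.\tag{4}
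$$

We fix a compact interval $I\subset(-4,2)$. Positive constants $c,C$ may depend on $I$ and on a small parameter $\varepsilon$, but not on $T$, distances, or lattice sizes. Throughout, $T$ is sufficiently small.

### A. Transfer matrix

Let $X_y$ reverse the spin at $y$, and put $X=\sum_yX_y$ and $B=\prod_y(1+\gamma X_y)>0$. Consider $m$ rows, periodic in $x$, with weight $\gamma^F\exp[-\sum_xV(\sigma_x)]$ for any real function $V$. The partition function is $Z=\mathrm{Tr}(B^{1/2}e^{-V}B^{1/2})^m$.

Inserting $X_y$ in this trace multiplies the weight of a configuration by $\gamma^{-1}$ if it has a flip there, and by $\gamma$ otherwise. A product of the $X_y$ has norm one. Hence, for any set $Y$,

$$
\Pr[\text{flips at }(x,y)\text{ for all }y\in Y]\le\gamma^{|Y|}.\tag{5}
$$

For a row observable $O$, let $\Gamma_O(x)=\langle O(\sigma_0)^*O(\sigma_x)\rangle$. The transfer matrix is positive definite, so $\Gamma_O(x)$ is a nonnegative quadratic form in $O$. It is also a sum of exponentials in $x$ with nonnegative coefficients. Jensen's inequality gives

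$$
\Gamma_O(x)\ge\Gamma_O(0)\left[1-\frac{\langle|O(\sigma_1)-O(\sigma_0)|^2\rangle}{2\Gamma_O(0)}\right]^{x},\qquad 0\le x\le m.\tag{6}
$$

### B. Free walls

Let $\mathcal W_\ell$ be the set of binary words of length $\ell$ built from the two *letters* $0$ and $10$. A word with $N$ walls has $M=\ell-N$ letters. We write $\xi_a=1$ if the $a$th letter is $10$, and $\xi_a=0$ otherwise.

Let $\mathcal K$ be the sum of all exchanges of two neighboring, different letters, and define

$$
h_\ell=-\mathcal K+uN.\tag{7}
$$

At fixed $N$, we have $\mathcal K=\sum_{a<M}(c_a^\dagger c_{a+1}+\text{h.c.})$, where the fermions have occupations $\xi_a$. This is the VB mapping [3]; see also Ref. [12].

The *sine process* is the determinantal process $(\xi_a)$ with kernel $\Pi_{ab}=\sin[k(a-b)]/[\pi(a-b)]$. Replace each $\xi_a$ by its letter and choose the origin so that the resulting digit sequence is stationary. Let $W_r$ be the number of ones among $r$ consecutive digits. The reference correlation is

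$$
C_0(r)=\mathbb E(-1)^{W_r}.\tag{8}
$$

For a finite word, let $\Phi$ be the sum of $(-1)^{\text{number of ones}}-C_0(r)$ over all windows of $r$ consecutive digits. For the wall word of a row, $\Phi=\sum_y[S_yS_{y+r}-C_0(r)]$.

### C. Concentration

Determinantal measures with Hermitian kernels are strong Rayleigh [13]. Pemantle and Peres [14] proved that a strong Rayleigh measure with exactly $M$ particles satisfies $\Pr(f-\mathbb Ef\ge t)\le e^{-t^2/8M}$. Here $f$ is any function that changes by at most one when one occupation changes.

A kernel $0\le K\le1$ on $M$ sites is a corner of a rank-$M$ projection on $2M$ sites, with diagonal blocks $K$, $1-K$ and off-diagonal blocks $\sqrt{K(1-K)}$. Integrating the tail bound therefore gives

$$
\ln\mathbb E_K\,e^{t(f-\mathbb E_Kf)}\le Ct^2M,\qquad t\in\mathbb R.\tag{9}
$$

## III. AXIAL CORRELATION

Put $\delta=\gamma^{1/4}\sqrt{\ln(1/\gamma)}$. With $G$ the Barnes function, define

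$$
A=\frac{2(1-\rho)^2}{\cos^2(q/2)}\,
\frac{\left[G\!\left(\frac{3-\rho}2\right)G\!\left(\frac{1+\rho}2\right)\right]^2}{[2(1-\rho)\sin k]^{\eta}}.\tag{10}
$$

**Theorem 1.** *At sufficiently low $T$, every translation-invariant Gibbs state of (1) has the following properties.*

*(a) For $|u|\le5$, the free energy per site and the wall density satisfy*

$$
f=-(2-\kappa)J+T\gamma e_0+O(T\gamma^2),\qquad \langle n\rangle=\rho+O(\gamma^{1/3}).\tag{11}
$$

*(b) For $u\in I$, any $\varepsilon>0$, and all $r\ge1$,*

$$
\left|\langle S_{0,0}S_{0,r}\rangle-A\,r^{-\eta}\cos(qr)\right|\le C r^{-1/2+\varepsilon}+Cr\delta.\tag{12}
$$

Since $\eta<1/2$ uniformly on $I$, both errors are small compared with $r^{-\eta}$ for $1\ll r\le\gamma^{-1/6}=e^{J/3T}$.

The proof adds a weak source $\Phi$ to the Hamiltonian and bounds the resulting change of the free energy. We first do this for free walls and then for the full model.

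### A. Rigidity of the free walls

**Lemma 1.** *For all $u$ and $\ell$, we have $h_\ell\ge e_0\ell$. For $u\in I$ there is a constant $C_1$ such that, as operators on $\mathcal W_\ell$,*

$$
\pm\Phi\le C_1r\delta\left[\ell+\frac{h_\ell-e_0\ell}{\gamma}\right]+2r.\tag{13}
$$

*Proof.* All these operators conserve $N$, so take a unit vector with fixed $N$. Its one-body matrix $Q_{ab}=\langle c_b^\dagger c_a\rangle$ satisfies $0\le Q\le1$. Thus

$$
\hat n(p)=\frac1M\sum_{a,b=1}^Me^{-ip(a-b)}Q_{ab}\in[0,1].
$$

Let $\chi$ be the indicator of $|p|<k$, and let $-4\le u\le2$. Equation (3) states that $e_0=\int2(\cos k-\cos p)\chi\,dp/2\pi$. Using $\ell=M+N$, we obtain the exact identity

$$
E:=\langle h_\ell\rangle-e_0\ell
=M\int_{-\pi}^{\pi}2|\cos p-\cos k|\,|\hat n(p)-\chi(p)|\,\frac{dp}{2\pi}\ge0.\tag{14}
$$

For other $u$, the first claim follows from the endpoint cases and $0\le N\le\ell/2$.

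Now let $u\in I$, $\theta=\gamma^{1/2}$, and $\ell_*=\ell+E/\gamma$. Restrict $\Pi$ to the $M$ sites. When $||p|-k|\ge\theta$, we have $|\cos p-\cos k|\ge c\theta$. Hence

$$
\Delta:=\mathrm{Tr}[Q(1-\Pi)+(1-Q)\Pi]
=M\!\int|\hat n-\chi|\frac{dp}{2\pi}
\le C\left(\theta M+\frac E\theta\right)\le C\theta\ell_*.\tag{15}
$$

Let $\varrho$ be the free-fermion density matrix with one-body matrix $K=\theta+(1-2\theta)\Pi$. Convexity of $-\ln$ gives

$$
-\ln K\le(1-\Pi)\ln\frac1\theta+2\theta\Pi,\qquad
-\ln(1-K)\le\Pi\ln\frac1\theta+2\theta(1-\Pi).
$$

Therefore

$$
-\langle\ln\varrho\rangle=-\mathrm{Tr}[Q\ln K+(1-Q)\ln(1-K)]
\le\Delta\ln\frac1\theta+2\theta M\le C\ell_*\theta\ln\frac1\theta.\tag{16}
$$

We convert this entropy bound into a bound on expectations, as in transport inequalities [15]. Regard $\Phi$ as a function of all $\xi\in\{0,1\}^M$. Changing one letter inserts or deletes one digit, so it changes $\Phi$ by at most $4r$. The Peierls-Bogoliubov and Golden-Thompson inequalities give, for $t>0$,

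$$
e^{\langle\ln\varrho\pm t\Phi\rangle}\le\mathrm{Tr}\,e^{\ln\varrho\pm t\Phi}\le\mathrm{Tr}\,\varrho e^{\pm t\Phi}=\mathbb E_Ke^{\pm t\Phi}.
$$

By (9) and (16),

$$
|\langle\Phi\rangle-\mathbb E_K\Phi|\le C\ell_*\left[t^{-1}\theta\ln(1/\theta)+tr^2\right].
$$

The choice $t=\sqrt{\theta\ln(1/\theta)}/r$ bounds this by $Cr\delta\ell_*$.

The process with kernel $K$ arises from the sine process by reversing each occupation independently with probability $\theta$. Indeed, for every set $Y$,

$$
\mathbb E_\Pi\prod_{a\in Y}[\theta+(1-2\theta)\xi_a]=\det K_Y.
$$

Thus $|\mathbb E_K\Phi-\mathbb E_\Pi\Phi|\le4r\theta M$.

Finally, in the infinite sequence, the windows starting in letters $1,\dots,M$ contribute zero on average, by the definition of $C_0$. Fewer than $r$ of them are missing from $\Phi$, so $|\mathbb E_\Pi\Phi|\le2r$. Adding the three bounds proves (13). ∎

### B. Dislocations

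Let $\mathcal P(s)$ be the thermodynamic limit of $\ln Z$ per site for $V=\gamma uN+gD-\gamma s\Phi$. Here we treat $u$ and $g$ as independent parameters.

**Lemma 2.** *Let $|u|\le6$, $g\ge1$, and $|s|r\le1$. If $|a|\le4$ and $h_\ell-s\Phi\ge a\ell-2$ for all $\ell$, then*

$$
\mathcal P(s)\le-\gamma a+C\gamma^2.\tag{17}
$$

*Moreover, $\mathcal P(0)\ge-\gamma e_0-\gamma^2$.*

*Proof.* Use $m$ periodic rows of $L$ spins with free ends. For the upper bound we may lower $g$ to $1$.

*Step 1: continuous $x$.* Define

$$
H=-X+uN-s\Phi+D/\gamma,
$$

so that $-\gamma H=\gamma X-V$. The Dyson expansion of $\mathrm{Tr}\,e^{-m\gamma H}$ has nonnegative terms. Keep the paths in which each spin jumps at most once in each unit interval. Such a path consists of a lattice configuration and one jump time for each flip.

Apply Jensen's inequality to the integral over these independent, uniform times. Each term of $V$ involves at most three spins and has oscillation at most one. If at most one of its spins jumps in an interval, its mean time integral is the average of its two endpoint values. Otherwise the two quantities differ by at most one.

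Let $N_{\rm ex}$ count these exceptions over all terms and intervals. By (5), $\langle N_{\rm ex}\rangle\le C\gamma^2mL$. Hence

$$
\mathrm{Tr}\,e^{-m\gamma H}\ge Z\langle e^{-N_{\rm ex}}\rangle\ge Ze^{-C\gamma^2mL}.\tag{18}
$$

It remains to show that $H\ge(a-6\gamma)L-C$.

*Step 2: freezing the singlets.* Put $D_y=d_{y-1}+d_y+d_{y+1}$. Write $X_y=X_y^0+X_y^1$, where $X_y^0$ retains the matrix elements for which $D_y=0$ both before and after the reversal.

Each pair of configurations coupled by $X_y^1$ contains one with $D_y\ge1$. Call its amplitude $v$ and the other amplitude $v'$. The inequality $2|vv'|\le|v|^2/(6\gamma)+6\gamma|v'|^2$ gives $X_y^1\le D_y/(6\gamma)+6\gamma$. Since $\sum_yD_y\le3D$,

$$
H\ge H'-6\gamma L-2,\qquad
H'=-\sum_{y=2}^{L-1}X_y^0+uN-s\Phi+\frac{D}{2\gamma}.\tag{19}
$$

The operator $H'$ conserves $S_1$ and every $d_y$. Each of its moves shifts one isolated wall by one step, because creating or removing two adjacent walls involves a singlet.

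*Step 3: cutting the row.* Fix $S_1$ and all $d_y$, and append a zero to the wall word. The maximal runs of two or more ones are then fixed, and they occupy at most $2D$ positions.

The rest consists of at most $D+1$ stretches, each belonging to some $\mathcal W_{\ell_i}$. Every move of $H'$ is an exchange of letters within one stretch. Allowing all words and all exchanges in these stretches can only lower the ground-state energy, since the off-diagonal entries are nonpositive.

The windows counted by $\Phi$ in the row differ from those counted in the stretches by at most $Cr(D+1)$ windows. Because $|s|r\le1$,

$$
H'\ge\sum_i(a\ell_i-2)+\frac D{2\gamma}-C(D+1)\ge aL-C
$$

for small $\gamma$. Letting $m\to\infty$ and then $L\to\infty$ in (18) proves (17).

*Step 4: the lower bound.* Take $\ell=L-1$, $S_1=1$, and $N=\lfloor\rho\ell\rfloor$. As a trial vector for $e^{-V/2}Be^{-V/2}$, use the nonnegative ground state of $h_\ell$ with $N$ walls. It has $D=0$ and

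$$
\langle X\rangle\ge\langle\mathcal K\rangle=\sum_{j=1}^N2\cos\frac{\pi j}{M+1}\ge0.
$$

Since $B=(1-\gamma^2)^{L/2}e^{X\operatorname{artanh}\gamma}$, Jensen's inequality bounds the largest eigenvalue below by $(1-\gamma^2)^{L/2}e^{-\gamma\langle h_\ell\rangle}$. By (3), $\langle h_\ell\rangle/\ell\to e_0$. ∎

### C. Proof of Theorem 1

At $s=0$, Lemmas 1 and 2 give $|\mathcal P(0)+\gamma e_0|\le C\gamma^2$. This proves the formula for $f$.

Every translation-invariant Gibbs state is tangent to the pressure [16]. Varying $u$ at fixed $g$ therefore gives

$$
(u'-u)\langle n\rangle\ge e_0(u')-e_0(u)-C\gamma.
$$

By (3) and (4), $\rho(u)$ is Hölder continuous with exponent $1/2$. Taking $u'=u\pm\gamma^{2/3}$ completes (a).

For (b), choose $s=\pm\gamma/(C_1r\delta)$. Equation (13) gives $h_\ell-s\Phi\ge(e_0-\gamma)\ell-2$. Tangency and Lemma 2 then imply

$$
\gamma s\left[\langle S_{0,0}S_{0,r}\rangle-C_0(r)\right]\le\mathcal P(s)-\mathcal P(0)\le C\gamma^2.
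$$

Using both signs of $s$, we find

$$
|\langle S_{0,0}S_{0,r}\rangle-C_0(r)|\le Cr\delta.\tag{20}
$$

The Appendix proves that $C_0(r)=Ar^{-\eta}\cos(qr)+O(r^{-1/2+\varepsilon})$, which gives (12). ∎

### D. Summary

The wall density sweeps from $1/2$ to $0$ as $u$ goes from $-4$ to $2$. By (11), any first-order jump in this window, including at its edges, is at most $Ce^{-2J/3T}$.

Let $O_p=\sum_{y=1}^Re^{ipy}S_y$. Summing (12) shows that, for a constant $R_0$ and $R_0\le R\le\gamma^{-1/6}$,

$$
\langle|O_q|^2\rangle\ge cR^{2-\eta},\qquad
\langle|O_p|^2\rangle\le CR^{2-\eta}\quad\text{for every }p.\tag{21}
$$

The lower bound uses $\cos^2(qr)=[1+\cos(2qr)]/2$, whose oscillating part contributes only $O(R)$.

Dividing a long row into intervals of length $\lfloor\gamma^{-1/6}\rfloor$ and using the triangle inequality gives

$$
\lim_{R\to\infty}R^{-2}\langle|O_p|^2\rangle\le C\gamma^{\eta/6}.\tag{22}
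$$

Thus, for $u\in I$, every axially modulated order parameter is exponentially small in $J/T$, or zero.

## IV. CHAIN DIRECTION AND ANTIPHASE

### A. Chain magnetization and correlation length

SMS detected the IC phase through the squared chain magnetization. In a translation-invariant state its mean is $\langle M_2\rangle=L^{-2}\sum_{x,x'=1}^L\langle S_{x,0}S_{x',0}\rangle$.

**Theorem 2.** *Let $u\in I$, and take any infinite-volume limit of the Gibbs measures on tori. At sufficiently low $T$ the following hold.*

*(a) For $0\le x\le\gamma^{-13/12}$,*

$$
\langle S_{0,0}S_{x,0}\rangle\ge c(1+\gamma x)^{-\eta/(1-\eta)}.\tag{23}
$$

*The same bound holds for $\langle M_2\rangle$, with $x$ replaced by $L$.*

*(b) There is a local row observable $\varphi$, with $|\varphi|=1$ and $\langle\varphi\rangle=0$, such that*

$$
\Gamma_\varphi(x)\ge\exp(-C\gamma^{3/2}x)\quad\text{for all }x\ge0.\tag{24}
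$$

*Hence the correlation length along the chains is at least $ce^{3J/T}$.*

*Proof.* (a) By (5), the number of flips among $R$ sites of a row has second moment at most $R\gamma+R^2\gamma^2$. For $R\le\gamma^{-1/6}$ this gives $\langle|O_q(\sigma_1)-O_q(\sigma_0)|^2\rangle\le8R\gamma$. The Cauchy-Schwarz inequality, (6), and (21) yield

$$
R^2\langle S_{0,0}S_{x,0}\rangle\ge\Gamma_{O_q}(x)\ge cR^{2-\eta}\exp(-C\gamma xR^{\eta-1}).
$$

Choose $R=\max\{R_0,\lfloor(\gamma x)^{1/(1-\eta)}\rfloor\}$. This is at most $\gamma^{-1/6}$, and (23) follows.

(b) We adapt the twist of Lieb, Schultz, and Mattis [17]:

$$
\varphi=S_0\exp\left[i\pi\sum_{y=0}^{R-1}\left(1-\frac yR\right)n_y\right].
$$

It is odd under global spin reversal, so its mean vanishes. Reversing $S_0$ alone leaves $\varphi$ unchanged. Shifting a wall by one step changes its phase by at most $\pi/R$.

Any other change between rows $0$ and $1$ requires either two adjacent flips or a flip that creates or removes a singlet at its own site. At a given site the first event has probability at most $\gamma^2$.

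For the second event, suppose by symmetry that the singlet is at $(1,y)$, and reverse that spin. This removes the flip at $(0,y)$, two walls, and at least one singlet. It also either creates or removes a flip at $(1,y)$. The map is injective. Using (5) when a flip is created, we bound the probability by $e^{-g-2\gamma u}(\gamma+\gamma^2)\le C\gamma^2$.

Consequently,

$$
\langle|\varphi(\sigma_1)-\varphi(\sigma_0)|^2\rangle\le\frac{\pi^2}{R^2}(R\gamma+R^2\gamma^2)+CR\gamma^2.
$$

Taking $R=\lceil\gamma^{-1/2}\rceil$ in (6) proves (24). ∎

### B. The $\langle2\rangle$ phase

The edge $u=-4$ is the VB line $\kappa-1/2=(T/J)\gamma$. We now prove antiphase order on its other side.

**Theorem 3.** *Fix $\varepsilon,\alpha\in(0,1/2)$. If $T$ is sufficiently low and*

$$
\kappa-\tfrac12\ge(1+\varepsilon)(T/J)e^{-2J/T},\tag{25}
$$

*then each of the four antiphase ground states $\omega$ gives a Gibbs state with $\Pr(S_{x,y}\ne\omega_{x,y})\le\alpha$ at every site.*

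*Proof.* Call a site a *triplet* if $S_{y-1}=S_y=S_{y+1}$, and let $N_{\rm t}$ count triplets. Relative to the antiphase, a triplet costs $(2\kappa-1)J$ and a singlet costs $(2\kappa+1)J$. By (25), a configuration has weight

$$
w\le\gamma^{F+D}e^{-2(1+\varepsilon)\gamma N_{\rm t}}.\tag{26}
$$

*Step 1: contours.* Divide the lattice into blocks of size $\ell\ge8$ along $y$ and $\tau=\lceil\ell/\gamma\rceil$ along $x$. Impose $\omega$ outside a large rectangle of blocks.

A block is *bad* if it contains a flip, triplet, or singlet. A *contour* is a component of bad blocks, connected through edges or corners. A good block agrees with one ground state, and good blocks sharing an edge agree with the same one.

Fix a contour $\mathcal C$. In each edge-connected component of its complement, the blocks touching $\mathcal C$ form a connected border of good blocks. Each border therefore carries a single ground state. It suffices to treat contours whose outer border carries $\omega$.

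From a configuration containing $\mathcal C$ we construct two others:

- The first keeps the spins in $\mathcal C$ and fills each complementary component with the ground state of its border.
- The second fills $\mathcal C$ with $\omega$ and keeps the exterior. It shifts the contents of each interior component by at most three sites along $y$, so that its border also carries $\omega$.

The shift follows Dobrushin's idea [18], and the good borders leave room for it. The two configurations determine the original one, and their weights multiply to its weight. Thus $\Pr(\mathcal C)$ is at most the total weight of configurations whose bad blocks are exactly $\mathcal C$. We estimate this sum when $\mathcal C$ has $n$ blocks.

*Step 2: the cost of a block.* A flip is *isolated* if no other flip with the same $x$ lies within distance two. An isolated flip at $y$ is a *hop* if neither of its two rows has a singlet at $y-1$, $y$, or $y+1$.

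In wall variables a hop is $0100\leftrightarrow0010$. It moves a triplet between $y-1$ and $y+1$, so a row admits at most $2N_{\rm t}$ hops. Let $F_{\rm h}$ count hops and $F_\times$ count non-isolated flips. Define the cost

$$
\mathcal A=\varepsilon\gamma N_{\rm t}+\frac\varepsilon4F_{\rm h}+\frac14(D+F_\times)\ln\frac1\gamma.
$$

Consider the $3\times3$ neighborhood of a bad block, and suppose it contains no singlet or non-isolated flip. Then a triplet lies within one site of the central block. From one row to the next, this triplet can only stay in place or hop. Before leaving the neighborhood, it must last $\tau$ rows or make at least $\ell/4$ hops.

In all cases the neighborhood contributes at least $\varepsilon\ell/16$ to $\mathcal A$, provided $\gamma$ is small at fixed $\ell$. Each event belongs to at most nine neighborhoods, so

$$
\mathcal A\ge\varepsilon\ell n/144.\tag{27}
$$

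*Step 3: summation.* We sum $we^{\mathcal A}$ row by row, starting from $\omega$. In this weight, assign each triplet's factor $e^{-(2+\varepsilon)\gamma}$ to the transition leaving its row. Divide each singlet's factor $\gamma^{3/4}$ equally between the two adjacent transitions.

A hop has factor $\gamma e^{\varepsilon/4}$. Every other isolated flip lies next to a singlet that it shares with no other isolated flip of that transition. Its factor is therefore at most $\gamma^{11/8}$.

Non-isolated flips form clusters with consecutive gaps of one or two. The clusters starting at a given site contribute at most $\sum_{j\ge2}2^{j-1}\gamma^{3j/4}\le C\gamma^{3/2}$.

If the current row has $v$ sites in $\mathcal C$, the sum over the next row is thus at most

$$
e^{-(2+\varepsilon)\gamma N_{\rm t}}(1+\gamma e^{\varepsilon/4})^{2N_{\rm t}}(1+C\gamma^{11/8})^v\le e^{C\gamma^{11/8}v},
$$

because $2e^{\varepsilon/4}\le2+\varepsilon$. The values of $v$ sum to $n\ell\tau$. With (27), this gives

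$$
\Pr(\mathcal C)\le\exp\left[n\left(C\gamma^{3/8}\ell^2-\frac{\varepsilon\ell}{144}\right)\right].
$$

A spin that differs from $\omega$ lies in or is surrounded by such a contour. There are at most $C^n$ possible contours with $n$ blocks. Choosing first $\ell$ large and then $\gamma$ small makes their total probability less than $\alpha$, uniformly in the rectangle. Any infinite-volume limit has the stated property. ∎

### C. Summary

At low $T$, the antiphase order parameter is nearly saturated in the region (25). By (22), it is at most exponentially small for $u\in I$. Since $\varepsilon$ and $I$ are arbitrary, this drop occurs at

$$
\kappa-\tfrac12=[1+o(1)]\,(T/J)\,e^{-2J/T}.
$$

Beyond this line, the correlations in both lattice directions remain exponentially long in $J/T$.

## V. CONCLUSION

SMS based their numerical analysis on the correlation law $r^{-\eta}\cos(qy)$. We have proved this law in the axial direction for the infinite ANNNI model near the multiphase point, out to distances $e^{J/3T}$. The result includes dislocations and gives the wave number, the exponent, the amplitude, and an error bound. At $\kappa=1/2$, for example, Eq. (3) becomes $\tan k=\pi+k$, so that $q\approx0.301\pi$ and $\eta\approx0.244$.

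Our results stop short of a proof of the floating phase and its KT transition. The KT criterion, which we have not used, predicts that dislocations stay bound when $\eta<1/4$, that is, for $-4<u<0.139$. For larger $u$ it predicts a paramagnet, so some restriction on distance is expected in a theorem covering the whole window. Our theorems show that such a paramagnet would still have algebraic correlations over exponentially long distances. Removing the restriction when $\eta<1/4$ requires control of dislocation pairs at every scale and remains open.

## APPENDIX

We derive the asymptotic form of $C_0(r)$. Put $\nu=k/\pi$ and $b=1+\nu=1/(1-\rho)$. For the sine process, let $\Xi_m=\xi_1+\dots+\xi_m$, with $\Xi_m=0$ for $m\le0$. Define $U(m,j)=\mathbb E(\Xi_m-j)_+$.

*An exact identity.* A window starts either at the beginning of a letter or at the second digit of a letter $10$. In the first case, it contains at least $j\ge1$ walls exactly when its first $r-j+1$ letters do. In the second case, the same holds for the following letters with $r$ replaced by $r-1$. The mean letter length is $b$, so

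$$
\Pr(W_r\ge j)=b^{-1}\left[\Pr(\Xi_{r-j+1}\ge j)+\Pr(\xi_0=1,\ \Xi_{r-j}\ge j)\right].
$$

We have $\Pr(\Xi_m\ge j)=U(m,j-1)-U(m,j)$. Stationarity also gives $\Pr(\xi_0=1,\Xi_m\ge j)=U(m+1,j)-U(m,j)$. Therefore

$$
\Pr(W_r=j)=b^{-1}\left[U(r-j+1,j-1)-2U(r-j,j)+U(r-j-1,j+1)\right].\tag{A1}
$$

*Tails.* The variable $\Xi_m$ is distributed as a sum of independent Bernoulli variables, whose means $\pi_i$ are the eigenvalues of $\Pi$ on $m$ sites. Its variance is $\mathrm{Tr}\,\Pi(1-\Pi)\le C\ln(m+2)$.

Put $\Lambda=r^\varepsilon$. For $m\le r$, Bernstein's inequality shows that $|\Xi_m-\nu m|>\Lambda/2$ has probability smaller than any power of $r$. The same then holds for $|W_r-\rho r|>\Lambda$. It suffices to consider $|j-\rho r|\le\Lambda$ and $m=m_0+O(\Lambda)$, where $m_0=r/b$.

*The characteristic function.* The quantity $\phi_m(\lambda)=\mathbb Ee^{i\lambda\Xi_m}$ is a Toeplitz determinant with two jumps. Theorem 1.1 and Remark 1.4 of Deift, Its, and Krasovsky [19] give

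$$
\phi_m(\lambda)=e^{i\lambda\nu m}\psi_m(\lambda)\left[1+O(m^{|\lambda|/\pi-1})\right],\qquad
\psi_m(\lambda)=\frac{[G(1+\frac\lambda{2\pi})G(1-\frac\lambda{2\pi})]^2}{(2m\sin k)^{\lambda^2/2\pi^2}}.\tag{A2}
$$

This is uniform for $\lambda$ in compact subsets of $(-\pi,\pi)$ and $u\in I$. The absolute error is $O(m^{-1/2})$, because $-z^2/2+z-1\le-1/2$ for $z=|\lambda|/\pi$.

Take $\varepsilon$ small enough that $z_0=\sqrt{1-2\varepsilon}>1/b$. Let $\psi$ be $\psi_{m_0}$ times a smooth even cutoff, equal to one for $|\lambda|\le\pi z_0$ and supported in $(-\pi,\pi)$. The product

$$
|\phi_m(\lambda)|^2=\prod_i\left[1-4\pi_i(1-\pi_i)\sin^2(\lambda/2)\right]
$$

decreases with $|\lambda|$. Hence both $\phi_m$ and $\psi$ are $O(r^{-1/2+\varepsilon})$ for $\pi z_0\le|\lambda|\le\pi$. Replacing $m$ by $m_0$ in $\psi_m$ costs $O(\Lambda/r)$. Fourier inversion now gives, uniformly in $l$,

$$
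\Pr(\Xi_m=l)=f_0(l-\nu m)+O(r^{-1/2+\varepsilon}),\qquad
f_0(t)=\int\psi(\lambda)e^{-i\lambda t}\frac{d\lambda}{2\pi}.\tag{A3}
$$

Integration by parts gives $|f_0(t)|\le C_n(\ln r/|t|)^n$ for every $n$, so its tails beyond $\Lambda$ are negligible too.

*Summation.* Define

$$
f_1(t)=\sum_{l\ge1}l\,f_0(t+l),\qquad f_2(t)=f_1(t-b)-2f_1(t)+f_1(t+b).
$$

In the range considered, (A3) implies $U(m,j)=f_1(j-\nu m)+O(r^{-1/2+3\varepsilon})$. Equation (A1) becomes

$$
\Pr(W_r=j)=b^{-1}f_2\big(b(j-\rho r)\big)+O(r^{-1/2+3\varepsilon}).\tag{A4}
$$

Since $f_1(t-1)-2f_1(t)+f_1(t+1)=f_0(t)$, we have

$$
f_2(t)=\int\psi(\lambda)\frac{\sin^2(b\lambda/2)}{\sin^2(\lambda/2)}e^{-i\lambda t}\frac{d\lambda}{2\pi}.\tag{A5}
$$

Indeed, the two sides have the same unit-step second difference, and both vanish as $t\to+\infty$. The multiplier in (A5) is smooth, so $f_2$ also has negligible tails.

Multiply (A4) by $(-1)^j$ and sum. Poisson summation selects $b\lambda\in\pi+2\pi\mathbb Z$. Because $1<b<2$, only $\lambda=\pm\pi/b$ contribute. Thus

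$$
C_0(r)=\frac{2\,\psi_{m_0}(\pi/b)}{b^2\sin^2(\pi/2b)}\cos(\pi\rho r)+O(r^{-1/2+4\varepsilon}).
$$

The leading term is $Ar^{-\eta}\cos(qr)$, with $A$ given by (10). Renaming $\varepsilon$ completes the proof. ∎

As a check, take $k=\pi/2$, for which $\rho=1/3$, $\eta=2/9$, and $A\approx0.771$. Equation (A1) gives exactly $C_0(3)=-\frac13-\frac{8}{3\pi^2}\approx-0.6035$. The asymptotic formula gives $-0.6038$.

## REFERENCES

[1] W. Selke, Phys. Rep. **170**, 213 (1988).

[2] W. Selke and M. E. Fisher, Z. Phys. B **40**, 71 (1980).

[3] J. Villain and P. Bak, J. Phys. (Paris) **42**, 657 (1981).

[4] J. M. Kosterlitz and D. J. Thouless, J. Phys. C **6**, 1181 (1973).

[5] A. Sato and F. Matsubara, Phys. Rev. B **60**, 10316 (1999).

[6] T. Shirahata and T. Nakamura, Phys. Rev. B **65**, 024402 (2001).

[7] A. K. Chandra and S. Dasgupta, J. Phys. A **40**, 6251 (2007).

[8] T. Shirakura, F. Matsubara, and N. Suzuki, Phys. Rev. B **90**, 144410 (2014).

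[9] Y. Hu and P. Charbonneau, arXiv:2012.09747 (version of December 2020).

[10] S. Keiser and J. Machta, arXiv:2606.00882 (2026).

[11] E. I. Dinaburg and Ya. G. Sinai, Commun. Math. Phys. **98**, 119 (1985).

[12] S.-A. Cheong and C. L. Henley, arXiv:0907.4228 (2009).

[13] J. Borcea, P. Brändén, and T. M. Liggett, J. Amer. Math. Soc. **22**, 521 (2009).

[14] R. Pemantle and Y. Peres, Combin. Probab. Comput. **23**, 140 (2014).

[15] S. G. Bobkov and F. Götze, J. Funct. Anal. **163**, 1 (1999).

[16] R. B. Israel, *Convexity in the Theory of Lattice Gases* (Princeton University Press, 1979).

[17] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).

[18] R. L. Dobrushin, Funct. Anal. Appl. **2**, 302 (1968).

[19] P. Deift, A. Its, and I. Krasovsky, "On the asymptotics of a Toeplitz determinant with singularities," MSRI Publ. **65**, 93 (2014); arXiv:1206.1292.
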